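\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{theoremext}{Theorem}
\renewcommand{\thetheoremext}{\Alph{theoremext}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newenvironment{claims}{\begin{enumerate}[topsep=0pt,itemsep=0pt,leftmargin=8mm,label=\textnormal{\textbf{(\alph*)}}]}{\end{enumerate}}
\newcommand{\claim}[2]{\medskip\noindent{\bf Claim #1.} {\it #2}\par\noindent}
\newcommand{\df}[1]{{\it #1}}
\newcommand{\END}{\hfill$\vartriangleleft$}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\qj}{\mathbf{j}}
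\newcommand{\ii}{\mathrm{i}}
\newcommand{\SL}{\operatorname{SL}_2(\C)}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\begin{center}
\LARGE Translational surfaces that are covered by circles
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
An algebraic surface that is the pointwise product of two curves in the unit quaternions contains infinitely many circles if and only if one of the curves is a circle or the curves are matching torus knots. For pointwise sums of curves in Euclidean space, where lines count as circles, the exceptions are planes, paraboloids and two kinds of cubic surfaces. We also give the equations of all Darboux cyclides that are sums or products of two arbitrary curves. Earlier classifications assumed that both curves are circles or lines. The proofs use the behavior of the curves at the Euclidean and elliptic absolutes.
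\end{abstract}

\section{Introduction}

If we translate a circle along a curve, then we obtain a surface that is covered by circles. In this article, we determine when the translates of a curve along another curve sweep out such a surface although neither curve is a circle. We do this both in $\R^3$ and in the unit sphere $S^3$. As in \cite{trans}, \df{curves} and \df{surfaces} are real, irreducible and algebraic, and we assume that their real points are Zariski dense.

We identify $S^3$ with the unit quaternions $z+w\qj$, where $z,w\in\C$. For curves $A$ and $B$ in $\R^3$ or $S^3$, we write $A+B$ and $A\star B$ for the Zariski closures of their pointwise sum and product. A surface of this form is called a \df{sum} or a \df{product}. A \df{generalized circle} is a circle or a line. If both curves can be chosen to be generalized circles, then the sum is called \df{Bohemian} and the product \df{Cliffordian}. A \df{Clifford torus} is a product of two great circles.

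We call a surface \df{circled} if it contains infinitely many generalized circles, and \df{celestial} if at least two of them pass through a general point. The \df{M\"obius degree} of a surface in $\R^3$ is the degree of its inverse stereographic projection. The quartic surfaces in $S^3$ and their stereographic projections are the \df{Darboux cyclides}.

Skopenkov and Krasauskas \cite{sko} proved that a celestial surface is a Darboux cyclide or M\"obius equivalent to a Bohemian or Cliffordian surface. Lubbes \cite[Theorem~1]{trans} determined how these classes overlap. He showed that the Bohemian Darboux cyclides are the circular and elliptic cylinders, and that a Cliffordian Darboux cyclide is a ring cyclide, a Perseus cyclide or a CH1 cyclide. His conjecture that all cyclides of these three types are M\"obius equivalent to Cliffordian surfaces was recently proved by Frischauf, Lubbes and Schr\"ocker \cite[Theorem~2]{fls}.

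These results concern celestial surfaces and their decompositions into two generalized circles. We allow arbitrary curves and arbitrary degree, and we ask for only one family of circles. Sums and products of arbitrary curves have been studied before under curvature conditions \cite{hl,fs}.

The following curves occur in the answer.
\begin{itemize}[topsep=2pt,itemsep=0pt]
\item A \df{cubic parabola} is a curve that is affinely equivalent to $\{(s^2,s^3,s)\mid s\in\R\}$.
\item A \df{cubic circle} is a curve in $\R^3=\C\times\R$ that is similar to
\[
\left\{\left(\tfrac{k}{s-\ii}+k's,~s\right)~\middle|~ s\in\R\right\}\quad\text{for some } k\in\C^*,~k'\in\C.
\]
\item For coprime integers $m\neq\pm n$ and $0<\alpha<\pi/2$, we define the \df{torus knot}
\[
K_{m,n}(\alpha):=\{\cos\alpha\, e^{\ii ms}+\sin\alpha\, e^{\ii ns}\,\qj\mid s\in\R\}\subset S^3.
\]
It is a circle if and only if $mn=0$, and it is never a great circle.
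\end{itemize}
We say that a pair $(A,B)$ of curves in $S^3$ is \df{equivalent} to $(g_1Ag_2,\,g_2^{-1}Bg_3)$ for all $g_1,g_2,g_3\in S^3$. A \df{knot pair} is a pair that is equivalent to some $(K_{m,n}(\alpha),K_{m,-n}(\beta))$.

\begin{theorem}\label{thm:main}
Suppose that $A$ and $B$ are curves such that $A+B\subset\R^3$ or $A\star B\subset S^3$ is a surface.
\begin{claims}
\item The sum $A+B$ is circled if and only if at least one of the following holds:
\begin{itemize}[topsep=0pt,itemsep=0pt]
\item $A$ or $B$ is a generalized circle,
\item $A+B$ is a plane or a paraboloid,
\item $A+B=C+C$, where $C$ is a cubic parabola or a cubic circle.
\end{itemize}
\item The product $A\star B$ is circled if and only if $A$ or $B$ is a circle, or $(A,B)$ is a knot pair.
\item The product $A\star B$ contains infinitely many great circles if and only if $A$ or $B$ is a great circle.
\end{claims}
\end{theorem}

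Assertion (b) is the hardest part. The exceptional surfaces are summarized in Table~\ref{tab}. That Cayley's ruled cubic is a sum is classical, and we claim no novelty for the ruled case of~(a).

\begin{table}[!ht]
\centering
\caption{Circled surfaces that are generated by two non-circular curves.}
\label{tab}
\begin{tabular}{llll}
space & curves & surface & example\\\hline
$\R^3$ & parabolas & paraboloid & $z=x^2\pm y^2$\\
$\R^3$ & cubic parabolas & Cayley's ruled cubic & $2y=3xz-z^3$\\
$\R^3$ & cubic circles & cubic with parallel circles & $z(x^2+y^2-y)=2x$\\
$S^3$ & torus knots & surface of revolution & Example~\ref{exm:knot}
\end{tabular}
\end{table}

For Darboux cyclides we obtain the surfaces themselves, and not only their M\"obius equivalence classes. We do not assume that they are celestial.

\begin{theorem}\label{thm:darboux}~
\begin{claims}
\item A Darboux cyclide in $\R^3$ is a sum if and only if it is a paraboloid or a quadratic cylinder.
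\item A product $A\star B$ is a Darboux cyclide if and only if it is a Clifford torus or $(A,B)$ is equivalent to some $(K_{1,0}(\alpha),K_{1,0}(\beta))$. Up to rotations of $S^3$, these products are exactly the surfaces
\[
X_{r,c}:=\{z+w\qj\in S^3 : |z-c|=r\},\qquad 0<r<1,\quad 0\leq c\leq 1-r.
\]
\end{claims}
\end{theorem}

\begin{corollary}\label{cor}
A celestial sum is either Bohemian or a paraboloid. A celestial product $A\star B$ is Cliffordian, and if neither $A$ nor $B$ is a great circle, then both are circles.
\end{corollary}

\begin{remark}
Nothing is lost by taking the generating curves to be algebraic. Suppose that the pointwise product of infinite sets $A_0,B_0\subset S^3$ is Zariski dense in a surface~$X$. If both Zariski closures have dimension one, then $X$ is the product of two of their components. Otherwise, say, the closure of $A_0$ has a component that equals $Xb^{-1}$ for all $b\in B_0$. Then $X$ is invariant under a one-parameter group of right translations, and is the product of a curve and a great circle. The same reasoning applies to sums.

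The algebraicity of the surface is needed, as the helicoid and knot pairs with irrational $m/n$ show. We do not classify transcendental surfaces.
\END
\end{remark}

\subsection*{Overview}
In \textsection\ref{sec:model}, we describe curves in $S^3$ by meromorphic matrices. In \textsection\ref{sec:abs}, we show that sums and products contain only lines at infinity, which restricts their families of circles. We classify the quartic products in \textsection\ref{sec:darboux}, the remaining circled products in \textsection\ref{sec:prod}, and the circled sums in \textsection\ref{sec:sum}. The proofs are completed in \textsection\ref{sec:proof}.

\section{A matrix model for elliptic geometry}\label{sec:model}

We write $z+w\qj$ as the matrix $\left(\begin{smallmatrix}z&w\\-\bar w&\bar z\end{smallmatrix}\right)$. The complex points of $S^3$ then form $\SL$, whose projective closure is the smooth quadric $\{(x_0:x)\in\P^4\mid \det x=x_0^2\}$. We use the same symbol for a variety and its complex projective closure.

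The \df{elliptic absolute} $\E$ is the section $x_0=0$ of this quadric and consists of the matrices of rank one up to scaling. A \df{left generator} or \df{right generator} is a line in $\E$ formed by the matrices with a given kernel or image, respectively. Complex conjugation sends $x$ to the adjugate of $\bar x^\top$. Up to sign and the map $(y_1,y_2)\mapsto(-\bar y_2,\bar y_1)$, it exchanges the two columns, and also the two rows. On $\E$ it replaces kernel and image by their Hermitian orthogonal complements. Hence a generator is disjoint from its conjugate.

Transposition is an isometry of $S^3$ that exchanges left and right generators. We have $(A\star B)^\top=B^\top\star A^\top$, and $(B^\top,A^\top)$ is a knot pair if $(A,B)$ is.

For curves $A$ and $B$ we denote by $\cA$ and $\cB$ their normalizations, which are compact Riemann surfaces. The corresponding meromorphic maps to $\SL$ or $\C^3$ are denoted by $a$ and~$b$. In the first case we write
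\[
b=(c_1,c_2)=\mat{z}{w}{z'}{w'},
\]
where $c_1,c_2$ are the columns. The functions $z$ and $w'$ are conjugate and thus have the same degree. The standard column vectors are $e_1$ and $e_2$.

The \df{direction} of a meromorphic vector at a point is its leading Laurent coefficient up to scaling. At a pole of $a$ or $b$ the leading coefficient has rank one, so that we can speak of the \df{kernel} and \df{image} of the pole. Since the determinant is one, we have the following fact.
\begin{equation}\label{eq:dir}
\parbox{0.85\textwidth}{\it If one column has a pole at a point where the other column does not vanish, then both have the same direction there. The same holds for rows.}
\end{equation}

Suppose that $s_0\in\cA$ is a pole with image $e_1$. After replacing $(A,B)$ by some $(Ag,g^{-1}B)$, its kernel is $e_2$. We set $\omega:=a_{11}$, $\kappa:=a_{21}/\omega$ and $(\hat z,\hat w):=(z,w)+(a_{12}/\omega)(z',w')$. Then
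\begin{equation}\label{eq:pole}
ab=\mat{\omega\hat z}{\omega\hat w}{\kappa\omega\hat z+z'/\omega}{\kappa\omega\hat w+w'/\omega},
\end{equation}
where $\omega\to\infty$, $\kappa\to0$ and $(\hat z,\hat w)\to(z,w)$ as $s\to s_0$. Such limits are always taken at a fixed general point $t\in\cB$.

\begin{lemma}\label{lem:circle}
Suppose that $A\subset S^3$ is a curve, $u$ a nonzero column and $\ell$ a nonzero row.
\begin{claims}
\item If $au$ or $\ell a$ has constant direction, then $A$ is a great circle.
\item If $\ell au$ is constant, then $A$ is a circle.
\item If $Ag=A$ for infinitely many $g\in\SL$, then $A$ is a great circle.
\end{claims}
\end{lemma}

\begin{proof}
The map $x\mapsto xu/|u|$ is an $\R$-linear isometry from $S^3$ onto the unit sphere of~$\C^2$, and a complex line is a real plane. This and transposition give (a) and (b). In~(c), the curve is a coset of a connected one-dimensional algebraic group. This group is commutative and thus has a common eigenvector $u$, to which (a) applies.
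\end{proof}

\begin{lemma}\label{lem:hopf}
If a product $A\star B$ is invariant under right multiplication by the diagonal matrices in $S^3$, then $A$ or $B$ is a great circle.
\end{lemma}

\begin{proof}
Let $\eta\colon S^3\to S^2$ be the Hopf map, which sends $x$ to the direction of $xe_1$. The Zariski closure $K$ of $\eta(A\star B)$ in $S^2$ is a curve. If $B$ is not a great circle, then $\eta(B)$ is infinite by Lemma~\ref{lem:circle}(a), and each element of $A$ rotates its Zariski closure onto $K$. Hence $A$ lies in a coset of the stabilizer of $K$. This is a proper closed subgroup of $S^3$, and its components are points or great circles.
\end{proof}

\section{Families of circles and absolutes}\label{sec:abs}

Assertion (a) of the next lemma is the analogue for sums of Geiser's theorem on algebraic minimal surfaces \cite{geiser}. The idea of (c) is taken from \cite[\textsection3]{trans}.

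\begin{lemma}\label{lem:inf}~
\begin{claims}
\item The points at infinity of a sum $A+B$ lie on finitely many complex lines.
\item The intersection of a product $A\star B$ with $\E$ lies on finitely many generators.
\item If $A$ is not a great circle, then $A\star B$ contains the left generator through each pole of $b$. If $B$ is not a great circle, then it contains the right generator through each pole of $a$.
\end{claims}
\end{lemma}

\begin{proof}
Each point in question is the limit of a sequence $a+b$ or $ab$, where $a$ and $b$ are finite complex points of the curves. We pass to subsequences freely.

(a) If one of the sequences is bounded, then the limit lies on $A$ or $B$. So suppose that $a$ and $b$ tend to fixed poles. If their directions differ, then the limit lies on the line that joins them. Otherwise, we choose linear coordinates in which
\[
a=(\xi^N,f(\xi)),\qquad -b=(\eta^N,g(\eta)),\qquad \xi,\eta\to\infty,
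\]
where $f$ and $g$ are $\C^2$-valued Laurent series of degree less than $N$. The limit is $(1:0:0)$ unless $\xi/\eta$ tends to an $N$-th root of unity. After rescaling $\eta$ this root is~$1$. With $\delta:=\xi^N-\eta^N$ we then have $g(\xi)-g(\eta)=O(|\xi|^{N-2}|\xi-\eta|)=o(\delta)$, and thus
\[
a+b=\delta\,\bigl(1,o(1)\bigr)+\bigl(0,(f-g)(\xi)\bigr).
\]
Hence the limit is $(1:0:0)$ or lies on the line that joins this point with the direction of $(0,f-g)$. There are finitely many choices of poles and roots of unity.

(b) If $a$ is bounded, then the limit has the kernel of a pole of $b$. If $b$ is bounded, then it has the image of a pole of $a$. Otherwise, we take singular value decompositions
\[
a=g_1\operatorname{diag}(\lambda,\lambda^{-1})\,g_2,\qquad b=g_3\operatorname{diag}(\mu,\mu^{-1})\,g_4,
\]
where $\lambda,\mu\to\infty$ and the $g_i\in S^3$ converge. The lower right entry of $g_1^{-1}ab\,g_4^{-1}$ has modulus at most $1/(\lambda\mu)$. Hence the limit in $\E$ has image $\lim g_1e_1$ or kernel $\lim g_4^{-1}e_2$. These are the image of a pole of $a$ and the kernel of a pole of $b$.

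(c) Let $uv$ be the leading coefficient of $b$ at a pole, where $u$ is a column and $v$ a row. Then $auv\in A\star B$, and the direction of $au$ varies by Lemma~\ref{lem:circle}(a). The second statement follows by transposition.
\end{proof}

A \df{family} on a surface is a generically injective real algebraic family $(C_\tau)_{\tau\in T}$ of curves, where $T$ is a smooth projective curve and $C_\tau$ is a generalized circle for infinitely many real $\tau$. The generalized circles on a surface form a semialgebraic set. Each infinite semialgebraic subset contains an arc of an algebraic curve, and therefore gives rise to a family.

\begin{lemma}\label{lem:family}
Suppose that $(C_\tau)_{\tau\in T}$ is a family on a product $X=A\star B$, where neither $A$ nor $B$ is a great circle.
\begin{claims}
\item Up to transposition and equivalence, there is a generically invertible meromorphic $2\times2$ matrix $\Lambda$ on $T$, which is a real quaternion at real points, such that the finite part of a general member is
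\[
C_\tau=\{x\in\SL\mid \text{both diagonal entries of }\Lambda(\tau)x\text{ equal }1\}.
\]
In particular, only finitely many members are great circles.
\item If $\deg X>4$, then a general complex point of $X$ lies on exactly one member.
\end{claims}
\end{lemma}

\begin{proof}
(a) The points of $C_\tau\cap\E$ form a double cover of $T$. By Lemma~\ref{lem:inf}(b), each component of this cover is mapped into a generator. The two points of a circle on $\E$ are conjugate and thus do not lie on a common generator. Hence there are two components, and they are mapped into conjugate generators. We may assume that these are the left generators with kernels $e_2$ and $e_1$.

The plane of $C_\tau$ is now given by the condition that $xe_1$ and $xe_2$ lie on two affine lines in $\C^2$. For real $\tau$ these two conditions are conjugate. If the lines pass through the origin for all $\tau$, then the circles are fibers of the Hopf map, which contradicts Lemma~\ref{lem:hopf}. So they have equations $\ell_1y=1$ and $\ell_2y=1$, and we let $\Lambda$ have the rows $\ell_1,\ell_2$. At a general real point $\Lambda$ is a nonzero real quaternion and thus invertible.

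(b) On a desingularization of $X$, let $H$ be the hyperplane class and $F$ the class of a general member. The Hodge index theorem gives $0\leq H^2\cdot F^2\leq(H\cdot F)^2=4$. Hence $F^2=0$, and general members are disjoint on the desingularization.
\end{proof}

\section{Darboux cyclides that are products}\label{sec:darboux}

We call a nonzero row $v$ \df{special} for a curve $B\subset S^3$ if
\[
\frac{k_1}{vc_1}+\frac{k_2}{vc_2}=1\qquad\text{for some }k_1,k_2\in\C^*.
\]
The following lemma provides the obstruction both here and in \textsection\ref{sec:prod}.

\begin{lemma}\label{lem:special}
Suppose that $B$ has a special row.
\begin{claims}
\item The column $c_1$ has three poles with distinct directions, at which $c_2$ is finite.
\item Up to scaling, $B$ has at most two special rows.
\end{claims}
\end{lemma}

\begin{proof}
After a left translation, $e_1^\top$ is special. Let $\xi:=k_1/z$ and let $\eta$ be the conjugate function, so that
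\[
b=\mat{k_1/\xi}{k_2/(1-\xi)}{-\bar k_2/(1-\eta)}{\bar k_1/\eta}.
\]
Since $\det b=1$, the map $(\xi,\eta)$ sends $\cB$ birationally onto a component of the curve
\[
\xi\eta(1-\xi)(1-\eta)=|k_1|^2(1-\xi)(1-\eta)+|k_2|^2\xi\eta
\]
of bidegree $(2,2)$ in $\P^1\times\P^1$. For $i\in I:=\{0,1,\infty\}$, this curve meets the line $\xi=i$ transversally in the two points $(i,j)$ with $j\in I\setminus\{i\}$. The same holds with $\xi$ and $\eta$ interchanged.

Our component is invariant under $(\xi,\eta)\mapsto(\bar\eta,\bar\xi)$. If it had bidegree $(1,1)$, then it would define an involution of $I$ without fixed points, which is impossible. So it is the whole curve, and $z$ and $w$ have degree two.

The column $c_1$ has simple poles at $(0,\infty)$, $(\infty,1)$ and $(0,1)$. Its directions there are $e_1$, $e_2$ and a vector $u$ with two nonzero entries, and $c_2$ is finite. This proves (a). By conjugation, the poles of $c_2$ have directions $e_2$, $e_1$ and $u^\perp$. If $v$ is special, then $vc_1$ and $vc_2$ have degree two, as we just saw. Thus $v$ annihilates one of $e_1,e_2,u$ and one of $e_1,e_2,u^\perp$. Hence it annihilates $e_1$ or $e_2$, which proves (b).
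\end{proof}

\begin{proposition}\label{prp:darboux}
Suppose that $X=A\star B$ is a product of degree at most four. Then $\deg X=4$. If $A$ or $B$ is a great circle, then $X$ is a rotation of some $X_{r,0}$. Otherwise, $(A,B)$ is equivalent to some $(K_{1,0}(\alpha),K_{1,0}(\beta))$.
\end{proposition}

\begin{proof}
A surface in a smooth quadric threefold is cut out by a hypersurface \cite[Exercise~II.6.5]{har}. A sphere meets $\E$ in a smooth conic and thus is not a product by Lemma~\ref{lem:inf}(b). Hence $\deg X=4$, and $X$ is the zero set of a real quadratic function $f$ on $S^3$ that is unique up to scaling.

Suppose that one of the curves, say $A$, is a great circle. After a left translation, $X$ and hence $f$ is invariant under left multiplication by $e^{\ii\theta}$ for all $\theta\in\R$. Thus $f$ is a constant plus a Hermitian form in the first row of $x$. We diagonalize this form by a right translation and obtain $X_{r,0}$.

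Now suppose that neither curve is a great circle. By Lemma~\ref{lem:inf}(c), the quartic curve $X\cap\E$ consists of two conjugate left and two conjugate right generators. We may assume that their kernels and images are $e_1$ and $e_2$. Then
\[
f=x_{11}x_{22}+k_1x_{11}+\bar k_1x_{22}+k_2x_{12}-\bar k_2x_{21}+k_0,
\]
and $(k_1,k_2)\neq(0,0)$ by Lemma~\ref{lem:hopf}. Each pole of $a$ has image $e_1$ or $e_2$, and both occur by conjugation. At a pole with image $e_1$ we substitute \eqref{eq:pole} into $f$ and divide by $\omega$. This gives $\kappa\omega\hat z\hat w+k_1z+k_2w\to0$. Hence $\kappa\omega$ has a finite limit $k$, and
\begin{equation}\label{eq:conic}
kzw+k_1z+k_2w=0.
\end{equation}
Here $k\neq0$ by Lemma~\ref{lem:circle}(a).

Suppose by contradiction that $k_1k_2\neq0$. Then \eqref{eq:conic} says that, at each pole with image $e_1$, the direction of the first row of $a$ is special for $B$. The same argument for $X^\top$ shows that $A^\top$ has a special row. By Lemma~\ref{lem:special}(a), there are three poles of $a$ with image $e_1$ at which the first row has distinct directions. This contradicts Lemma~\ref{lem:special}(b) for $B$.

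After a right translation by $\qj$, if necessary, we have $k_2=0$. By \eqref{eq:conic}, the function $w$ is a nonzero constant, and we may assume that $B=K_{1,0}(\beta)$. For general real $a$, the upper left entry $a_{11}\cos\beta\,e^{\ii t}-a_{12}\sin\beta$ of $ab$ describes a circle in $\C$. Since $f=|x_{11}+\bar k_1|^2+\text{const}$, the center of this circle is $-\bar k_1$. Hence $a_{12}$ is a nonzero constant, and $A=K_{1,0}(\alpha)$ after a diagonal left translation.
\end{proof}

\section{Products of non-circular curves}\label{sec:prod}

\begin{example}\label{exm:knot}
The product of $K_{m,n}(\alpha)$ and $K_{m,-n}(\beta)$ is a surface by Lemma~\ref{lem:circle}(c). It is parametrized by $x_{11}+x_{12}\qj$, where
\begin{align*}
x_{11}&=\cos\alpha\cos\beta\,e^{\ii m(s+t)}-\sin\alpha\sin\beta\,e^{\ii n(s+t)},\\
x_{12}&=\cos\alpha\sin\beta\,e^{\ii(ms-nt)}+\sin\alpha\cos\beta\,e^{\ii(ns-mt)}.
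\end{align*}
The substitution $(s,t)\mapsto(s+\theta,t-\theta)$ fixes $x_{11}$ and multiplies $x_{12}$ by $e^{\ii(m+n)\theta}$. Hence the product is a surface of revolution over a trochoid, and is circled.
\END
\end{example}

In the remainder of this section, $X=A\star B$ is a circled product and neither $A$ nor $B$ is a circle. By Proposition~\ref{prp:darboux} we have $\deg X>4$. Thus Lemma~\ref{lem:family} provides a real rational map $\tau\colon\cA\times\cB\dashrightarrow T$ and rational functions $p,q$ on $\cA\times\cB$ such that
\begin{equation}\label{eq:main}
\Lambda(\tau(s,t))\,a(s)\,b(t)=\mat{1}{p}{q}{1},\qquad pq=1-\det\Lambda(\tau).
\end{equation}
We have $pq\not\equiv0$, because a general member is irreducible. Let $\ell_1,\ell_2$ be the rows of $\Lambda$ and $\nu_1,\nu_2$ the columns of $\Lambda^{-1}$, so that
\begin{equation}\label{eq:cols}
\ell_1(\tau)ac_1=\ell_2(\tau)ac_2=1,\qquad ac_1=\nu_1(\tau)+q\,\nu_2(\tau),\qquad ac_2=p\,\nu_1(\tau)+\nu_2(\tau).
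\end{equation}
A right translation by $\qj$ interchanges the indices $1$ and $2$, and also $p$ and $q$, up to signs.

\begin{lemma}\label{lem:tau}~
\begin{claims}
\item The map $\tau$ depends on both $s$ and $t$.
\item If $s_0$ is a pole of $a$, then $\tau$ is constant on $\{s_0\}\times\cB$. Moreover, $T\cong\P^1$.
\item Let $t_0$ be a pole of $c_1$. If $\tau$ is constant on $\cA\times\{t_0\}$, then $\ell_1$ vanishes at this constant. Otherwise, $c_2(t_0)$ is finite and nonzero, and
\[
a(s)\,c_2(t_0)=\nu_2(\tau(s,t_0)),\qquad \lim_{t\to t_0}c_1/q=c_2(t_0).
\]
The symmetric statement holds for the poles of $c_2$.
\end{claims}
\end{lemma}

\begin{proof}
(a) Otherwise, a translate of $A$ or $B$ would be a member of the family.

(b) Let $uv$ be the leading coefficient of $a$ at $s_0$. If $\tau(s_0,\cdot)$ is not constant, then $\Lambda(\tau(s_0,t))$ is finite and invertible for general $t$. The diagonal of \eqref{eq:main} gives $(\ell_iu)(vc_i)=0$ for $i=1,2$. As $vc_i\not\equiv0$ by Lemma~\ref{lem:circle}(b), we obtain the contradiction $\Lambda u=0$. If $T$ had positive genus, then $\tau$ would be a morphism. Its degree on $\{s\}\times\cB$ would be independent of $s$ and thus zero, contrary to (a).

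(c) Suppose that $\tau(\cdot,t_0)$ is constant. By Lemma~\ref{lem:circle}(b), the leading terms in $\ell_1(\tau)ac_1$ along $t=t_0$ do not cancel. Hence $\ell_1(\tau)$ tends to zero. If $\tau(\cdot,t_0)$ is not constant, then $\Lambda(\tau)$, $a$ and $pq$ are finite and invertible at a general point of $\cA\times\{t_0\}$. By \eqref{eq:cols}, the function $q$ has a pole there. So $p$ vanishes, and the formulas follow from~\eqref{eq:cols}.
\end{proof}

Claim~2 in the next proof plays the role of the Clifford criterion in \cite[\textsection5]{trans}.

\begin{proposition}\label{prp:zero}
The row $\ell_1$ has a zero on $T$.
\end{proposition}

\begin{proof}
Suppose by contradiction that $\ell_1$ has no zero. By conjugation, the same holds for $\ell_2$.

\claim{1}{If $t_0$ is a pole of one column of $b$, then $\tau(\cdot,t_0)$ is not constant, and the other column is finite and nonzero at $t_0$. The members of the family have no common point on $\E$.}
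The first statement is Lemma~\ref{lem:tau}(c). If $\ell_1$ had constant direction, then it would be constant, because it has no zeros. Then $\Lambda$ would be constant as well. So the directions of $\ell_1$ and $\ell_2$ vary, and so do the points $\nu_2e_1^\top$ and $\nu_1e_2^\top$ of $C_\tau\cap\E$.

\medskip
Let $s_0$ be any pole of $a$, normalized as in \eqref{eq:pole}, and let $\tau_0$ be the value of $\tau$ on $\{s_0\}\times\cB$. As $s\to s_0$, the vector $ac_i$ tends to infinity in the direction $e_1$, while $\ell_i(\tau)$ does not tend to zero. Since $\ell_i(\tau)ac_i=1$, the direction of $\ell_i$ at $\tau_0$ annihilates $e_1$. Thus we can write
\[
\ell_i=(\zeta_i,1)/\chi_i,\qquad\text{where }\zeta_i(\tau_0)=0\text{ and }k_i:=\chi_i(\tau_0)\text{ is finite}.
\]
For $x=ab$ we have $\zeta_ix_{1i}+x_{2i}=\chi_i$. By \eqref{eq:pole}, this reads
\begin{equation}\label{eq:E}
\zeta_1(\tau)+\kappa=\frac{\chi_1(\tau)}{\omega\hat z}-\frac{z'}{\omega^2\hat z},
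\qquad
\zeta_2(\tau)+\kappa=\frac{\chi_2(\tau)}{\omega\hat w}-\frac{w'}{\omega^2\hat w}.
\end{equation}

\claim{2}{We have $(k_1,k_2)\neq(0,0)$, and the image of each pole of $b$ is the kernel of a pole of $a$.}
For general $s$ there exists $t$ with $\tau(s,t)=\tau_0$, and by Claim~1 this $t$ is not a pole of $b$. The second row of $a(s)b(t)$ equals $(k_1,k_2)$, which is therefore nonzero. It follows that $e_2^\top a$ and
\[
(k_1,k_2)\,b^{-1}=k_1(w',-w)+k_2(-z',z)
\]
parametrize the same complex plane curve. By symmetry, we assume from now on that $k_2\neq0$. At a pole of $c_1$ with direction $u$, the displayed row has a pole whose direction annihilates $u$. Hence $e_2^\top a$ has such a pole as well, and by \eqref{eq:dir} this is a pole of $a$ with kernel $u$. Conjugation gives the statement for the poles of $c_2$.

\claim{3}{Let $(\gamma_1:\gamma_2)$ be the direction of $(\zeta_1,\zeta_2)$ at $\tau_0$. Then $\gamma_2k_1/z-\gamma_1k_2/w$ is constant.}
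In local coordinates $\varepsilon$ at $s_0$ and $\tau$ at $\tau_0$, the leading term of $\tau$ is $\psi(t)\,\varepsilon^r$ for some $r>0$ and some rational function $\psi$ on $\cB$. If $\omega\kappa$ has a finite limit $k$, then \eqref{eq:E} gives
\begin{equation}\label{eq:lim}
\omega\zeta_1(\tau)\to k_1/z-k,\qquad \omega\zeta_2(\tau)\to k_2/w-k,
\end{equation}
and thus $\gamma_2(k_1/z-k)=\gamma_1(k_2/w-k)$. If $\omega\kappa\to\infty$, then $\zeta_1(\tau)$ and $\zeta_2(\tau)$ both have the leading term of $-\kappa$. In this case $\gamma_1=\gamma_2$ and $\psi$ is constant. Hence $k_1/z-k_2/w=\lim\omega\,(\zeta_1-\zeta_2)(\tau)$ is constant.

\claim{4}{We have $(\gamma_1,k_1)\neq(0,0)$.}
Suppose that $\gamma_1=k_1=0$. Since $\gamma_1\neq\gamma_2$, the limits \eqref{eq:lim} hold, and $k=0$. Let $i,j,l>0$ be the orders of $\chi_1,\zeta_2,\zeta_1$ at $\tau_0$. By \eqref{eq:lim}, the pole of $\omega$ has order $jr$ and $w$ is a constant multiple of $\psi^{-j}$. In particular, $\psi$ is not constant. Apart from $\kappa$, the terms of the first equation in \eqref{eq:E} have, up to nonzero constants, the leading terms
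\[
\psi^l\varepsilon^{lr},\qquad (\psi^i/z)\,\varepsilon^{(i+j)r},\qquad (z'/z)\,\varepsilon^{2jr}.
\]
The terms of lowest order in this equation cancel. They include one of the last two, because $\kappa$ is independent of $t$ and $\psi$ is not.

First suppose that $i\geq j$. The lowest order is $2jr$, and thus
\[
z'=\delta_0\psi^j+(\delta_1\psi^{2j}+\delta_2)\,z
\]
for some constants $\delta_0,\delta_1,\delta_2$. Let $t_0$ be a zero of $\psi$. It is a pole of $c_2$, so that $c_1(t_0)$ is finite and nonzero. The displayed equation shows that $z(t_0)\neq0$. By \eqref{eq:dir}, the leading coefficients of $a$ at $s_0$ and of $b$ at $t_0$ have a nonzero product. Hence the product map $\cA\times\cB\dashrightarrow X$ is regular at $(s_0,t_0)$, with a value in $\E$. If $\tau$ were not regular at $(s_0,t_0)$, then all members would pass through this value, contrary to Claim~1. Therefore $\tau(s,t_0)\to\tau_0$ as $s\to s_0$. By Lemma~\ref{lem:tau}(c),
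\[
a(s)\,c_1(t_0)=\nu_1(\tau(s,t_0)),\qquad\text{where}\quad \nu_1=\frac{\chi_1}{\zeta_1-\zeta_2}\begin{pmatrix}1\\-\zeta_2\end{pmatrix}.
\]
The left side has a pole at $s_0$, because $z(t_0)\neq0$. But $\nu_1$ has order $i-j\geq0$ at $\tau_0$, which is a contradiction.

Next suppose that $i<j$. The lowest order is $(i+j)r$, and thus
\[
z=\frac{\psi^i}{\delta_1\psi^{i+j}+\delta_2}.
\]
Here $\delta_2\neq0$, because $z/w$ is not constant. So $z$ vanishes at each pole of $w$, and by \eqref{eq:dir} each pole of $c_2$ has direction $e_2$. By conjugation, each pole of $c_1$ has direction $e_1$ and is therefore a pole of $z$.

We now count the poles of $w'=(1+wz')/z$. At the zeros of $\psi$, the function $z'$ is finite and nonzero by Claim~1. Hence $w'$ has poles of total order $(i+j)\deg\psi$ there. Since $\deg w'=\deg z$, it follows that $\delta_1\neq0$ and that $w'$ has no other poles. However, at a pole of $\psi$ both $z$ and $w$ vanish and $z'$ is finite, so that $w'$ does have a pole. This proves Claim~4.

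\medskip
By Claim~4, the relation in Claim~3 is not trivial. None of $z$, $w$ and $z/w$ is constant by Lemma~\ref{lem:circle}, and thus $e_1^\top$ is special for $B$. Since $s_0$ was arbitrary, the row that annihilates the kernel of any pole of $a$ is special for $B$. By Lemma~\ref{lem:special}(a) and Claim~2, there are at least three such kernels. This contradicts Lemma~\ref{lem:special}(b).
\end{proof}

\begin{proposition}\label{prp:knot}
The pair $(A,B)$ is a knot pair.
\end{proposition}

\begin{proof}
Let $\tau_0$ be a zero of $\ell_1$, so that its conjugate $\bar\tau_0$ is a zero of $\ell_2$.

\claim{1}{In a suitable coordinate on $T$ we have $\tau=h(s)\,\varphi(t)$, where $h$ and $\varphi$ are non-constant rational functions that have modulus one at real points.}
By \eqref{eq:cols}, the fibers of $\tau$ over $\tau_0$ and $\bar\tau_0$ consist of curves of the form $\{s_0\}\times\cB$ and $\cA\times\{t_0\}$. The second kind occurs, since $\tau$ depends on $t$.

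Suppose that $\tau_0$ is real. Then $\ell_1$ and $\ell_2$ vanish to the same order and have orthogonal directions $\ell_1^0$ and $\ell_2^0$. The leading terms of $\ell_i(\tau)ac_i$ along $t=t_0$ do not cancel by Lemma~\ref{lem:circle}(b). Hence $c_1$ and $c_2$ both have a pole at $t_0$, with a common direction~$u$, and the quotient $\ell_1^0au/\ell_2^0au$ is constant. This contradicts Lemma~\ref{lem:circle}(a).

We may therefore choose the coordinate such that $\tau_0=0$, $\bar\tau_0=\infty$ and the real points are given by $|\tau|=1$. The divisor of $\tau(s,\cdot)$ is the same for all general $s$, and the claim follows.

\claim{2}{The matrix $Y:=\Lambda(\tau)\,a$ depends on $s$.}
Otherwise, $A\,Y(t)^{-1}$ is for general $t$ the fixed curve parametrized by $\Lambda^{-1}$. As $\tau$ depends on $t$, so does $Y$. This contradicts Lemma~\ref{lem:circle}(c).

\claim{3}{The function $\varphi$ has degree one.}
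Otherwise, for general $t$ there exists $t'\neq t$ with $\varphi(t')=\varphi(t)$, so that $Y(s,t)=Y(s,t')$. By \eqref{eq:main}, the matrices $Yb(t)$ and $Yb(t')$ correspond to distinct points of a hyperbola $pq=\text{const}\neq0$. They differ in both $p$ and $q$, and thus $c_i(t)$ and $c_i(t')$ are linearly independent for $i=1,2$. The $i$-th row of $Y$ takes the value $1$ on both vectors and is therefore independent of $s$. This contradicts Claim~2.

\medskip
From now on we use $t=\varphi$ as the coordinate on $\cB$, so that $\tau=ht$. By Lemma~\ref{lem:tau}(b), the set $\cA^\circ:=h^{-1}(\C^*)$ contains no pole of $a$. By \eqref{eq:main}, the zeros and poles of $p$ on $\cA^\circ\times\C^*$ lie on curves $\tau=\text{const}$ and on curves $t=t_0$, where $t_0$ is a pole of $b$. A function without zeros and poles on $\cA^\circ\times\C^*$ is a power of $\tau$ times a function of~$s$. Hence
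\begin{equation}\label{eq:pq}
p=\frac{p_0(\tau)}{f(s)\,g(t)},\qquad q=q_0(\tau)\,f(s)\,g(t),
\end{equation}
where all factors are rational, $f$ has no zeros and poles on $\cA^\circ$, and $g=1$ if $b$ has no pole in $\C^*$.

\claim{4}{The matrix $b$ has no pole in $\C^*$.}
Otherwise, by conjugation, $c_1$ has a pole $t_1\in\C^*$ and $c_2$ has a pole $t_2\in\C^*$. By Lemma~\ref{lem:tau}(c), the leading coefficients of $q$ at $t_1$ and of $p$ at $t_2$ do not depend on $s$. Thus $q_0(ht_1)f$ and $p_0(ht_2)/f$ are constant. It follows that $p_0$ and $q_0$ have no zeros and poles in $\C^*$. Up to constant factors we get $p_0=\tau^k$, $f=h^k$ and $q_0=\tau^{-k}$ for some integer $k$. Now $p$ and $q$ depend only on $t$, and by \eqref{eq:main} so does $Y$. This contradicts Claim~2.

\claim{5}{Write $c_1=\sum_k u_kt^k$. After a left translation, $e_1^\top au_k$ is a nonzero constant multiple of $h^k$ whenever $u_k\neq0$.}
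The function $f$ is not constant, since otherwise $ab$ would depend only on $\tau$. At real points $q=-\bar p$, and thus $|q|^2=\det\Lambda(\tau)-1$ depends only on $\tau$. Hence we may assume that $|f|=1$ at real points. By \eqref{eq:cols} and \eqref{eq:pq},
\[
\sum_k h^{-k}\,au_k\,\tau^k=\nu_1(\tau)+f\,q_0(\tau)\,\nu_2(\tau),
\]
where $s$ and $\tau$ are independent variables. We expand at $\tau=0$ and find constant vectors $U_k$ and $V_k$ such that
\[
au_k=h^k\,(U_k+fV_k).
\]
Suppose that $u_k\neq0$. Then $U_k$ and $V_k$ are nonzero by Lemma~\ref{lem:circle}(a). They are orthogonal, because $|au_k|$ is constant at real points.

Since $B$ is not a great circle, there exist linearly independent coefficients $u_m$ and~$u_n$. For any such pair,
\[
\det(u_m,u_n)=h^{m+n}\det(U_m+fV_m,\,U_n+fV_n).
\]
The last determinant is a polynomial in $f$ of constant modulus at infinitely many points of the unit circle. So it is a monomial. By orthogonality, its extreme coefficients $\det(U_m,U_n)$ and $\det(V_m,V_n)$ are both zero or both nonzero, and thus they are zero. Each nonzero $u_k$ is independent of $u_m$ or of $u_n$. Hence all the corresponding $U_k$ have the same direction. We move this direction to $e_1$, and the claim follows.

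\medskip
The powers of $h$ are linearly independent, and by Claim~5 so are the nonzero $u_k$. Thus $c_1=u_mt^m+u_nt^n$ with $m\neq n$. As $|c_1|=1$ for $|t|=1$, the vectors $u_m$ and $u_n$ are orthogonal. Moreover, $m\neq-n$, since $B$ is not a great circle. After rotating the coordinate $t$ and passing to some $(Ag_2,g_2^{-1}B)$, we have $u_m=\cos\beta\,e_1$ and $u_n=-\sin\beta\,e_2$ with $0<\beta<\pi/2$. By Claim~5, the first row of $a$ is now $(\delta_1h^m,\delta_2h^n)$ for nonzero constants $\delta_1,\delta_2$. We make both positive by rotating $h$ and applying a diagonal left translation. After dividing $m$ and $n$ by their greatest common divisor, we obtain $A=K_{m,n}(\alpha)$ and $B=K_{m,-n}(\beta)$.
\end{proof}

\section{Circled sums}\label{sec:sum}

In this section, $(x,y,z)$ are coordinates on $\R^3$, $w:=x+\ii y$ and $\tilde w:=x-\ii y$. More generally, a tilde denotes the conjugate of a rational function on a real variety.

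\begin{example}\label{exm:sum}
If $C=\{(s^2,s^3,s)\}$, then $C+C$ is the ruled surface $2y=3xz-z^3$. If $C$ is a cubic circle, then $C+C$ is parametrized by $z=s+t$ and
\[
w-k'z=\frac{k}{s-\ii}+\frac{k}{t-\ii}=\frac{k\,(z-2\ii)}{st-1-\ii z}.
\]
For fixed real $z\neq0$ this is a M\"obius function of the real parameter $st$ and describes an arc of a circle. Hence both surfaces are circled. A paraboloid is the sum of two parabolas. It is covered by lines if it is hyperbolic, and by circles if it is elliptic.
\END
\end{example}

\begin{lemma}\label{lem:cyl}
If a sum $A+B$ is a non-planar cylinder, then $A$ or $B$ is a line parallel to its rulings.
\end{lemma}

\begin{proof}
We project along the rulings. If the images of $A$ and $B$ are both curves, then the image of the cylinder is a curve that is invariant under infinitely many translations. Such a curve is a line.
\end{proof}

\begin{proposition}\label{prp:sum}
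Suppose that a sum $Z=A+B$ of degree at least three has a family whose general member is a translate of neither $A$ nor $B$. Then $Z=C+C$ for a cubic parabola or a cubic circle $C$.
\end{proposition}

\begin{proof}
The only generalized circles on a cylinder of degree at least three are its rulings. By Lemma~\ref{lem:cyl}, the surface $Z$ is therefore not a cylinder, and neither $A$ nor $B$ is a line.

We apply Lemma~\ref{lem:inf}(a). If the members are lines, then their points at infinity trace out a real line. If they are circles, then their points at infinity lie on the absolute conic $x^2+y^2+z^2=0$ and thus are fixed. In both cases we may assume, after a rotation, that the members are horizontal. A general horizontal section of $Z$ is a finite union of members. Hence neither $A$ nor $B$ is horizontal, and the heights $s:=z\circ a$ and $t:=z\circ b$ are non-constant functions on $\cA$ and $\cB$.

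\claim{1}{If the members are lines, then $Z=C+C$ for a cubic parabola $C$.}
Locally $Z$ is given by $y=m(z)\,x+n(z)$, where $m$ and $n$ are algebraic functions and $m$ is not constant. On $Z$ we have $x=a_1(s)+b_1(t)$, $y=a_2(s)+b_2(t)$ and $z=s+t$. We apply $\partial_s\partial_t$ and obtain
\[
a_1'(s)+b_1'(t)=\phi(z)\,x-n''(z)/m'(z),\qquad\text{where }\phi:=-m''/m'.
\]
The left side is again annihilated by $\partial_s\partial_t$. We apply this operator once more and compare the coefficients of $x$, which gives $\phi''+\phi\phi'=0$. Thus the Schwarzian derivative $-\phi'-\phi^2/2$ of $m$ is constant, and $m$ is a M\"obius function of $z$ or of some $e^{kz}$. As $m$ is algebraic, the first case holds.

After a real linear change of $(x,y)$ we have $m=z$. Now $a_1'(s)+b_1'(t)=-n''(s+t)$, so that $n$ is a polynomial of degree at most three. Since $\deg Z\geq3$, the surface is affinely equivalent to $2y=3xz-z^3$, and the claim follows from Example~\ref{exm:sum}.

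\medskip
From now on the members are circles. We set $u:=w\circ a$ and $v:=w\circ b$.

\claim{2}{There are rational functions $m$ and $\rho\not\equiv0$ of one variable such that $Z$ is given by $(w-m(z))(\tilde w-\tilde m(z))=\rho(z)$.}
A general point of $Z$ lies on exactly one member, because each horizontal plane contains only finitely many. So $s+t$ is the composition of a rational map $\cA\times\cB\dashrightarrow T$ with the height function $T\to\P^1$. For each $c\in\C$ the zero divisor of $s+t-c$ is reduced, as $ds+dt$ vanishes at only finitely many points. Hence $T\to\P^1$ is unramified over $\C$ and has degree one. The center and the squared radius of a member are therefore rational functions of $z$.

\medskip
With $F:=u+v-m(s+t)$, Claim~2 reads
\begin{equation}\label{eq:F}
F\tilde F=\rho(s+t).
\end{equation}

\claim{3}{At least one of the functions $s$ and $t$ has degree one.}
Otherwise, at general heights $s$ and $t$ there are distinct complex points $a_0\pm d$ of $A$ and $b_0\pm e$ of $B$. The four points $a_0+b_0\pm d\pm e$ lie on one member. A smooth conic contains no three collinear points, so $d$ and $e$ are independent. Let $o$ be the vector from the center of the member to $a_0+b_0$. The complex bilinear scalar square of $o\pm d\pm e$ equals $\rho(s+t)$ for all signs. Hence $o\cdot d=o\cdot e=d\cdot e=0$, so that $o=0$ and $\rho(s+t)=d\cdot d+e\cdot e$. Locally, both $m(s+t)$ and $\rho(s+t)$ are thus sums of a function of $s$ and a function of $t$. So $m$ and $\rho$ are affine, which contradicts $\deg Z\geq3$.

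\claim{4}{If $t$ has degree one, then the rational function $v(t)$ has a pole in $\C$.}
Suppose that $v$ is a polynomial. Its degree $n$ is at least two, as $B$ is not a line. At a general point of $\cA$, we regard $F=u+v(z-s)-m(z)$ as a function of $z$. By \eqref{eq:F}, its zeros and poles in $\C$ are among those of $m$, $\tilde m$ and $\rho$. Hence $F=f\,F_1(z)$ and $\tilde F=F_2(z)/f$ for a function $f$ on $\cA$ and rational functions $F_1,F_2$. We compare the coefficients of $z^{n-1}$ in the expansions at infinity. Both $f$ and $1/f$ turn out to be polynomials of degree one in $s$, which is impossible.

\medskip
By Claims~3 and~4, we may assume that $t$ has degree one and that $v$ has a pole $t_0\in\C$. By \eqref{eq:F}, the function $\tilde F$ vanishes along $t=t_0$. Thus $\tilde v(t_0)$ is finite, so that $t_0\notin\R$, and $\tilde u=\tilde m(s+t_0)-\tilde v(t_0)$. In particular, $s$ has degree one as well. By symmetry $u$ has a pole $s_0\in\C$, and
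\begin{equation}\label{eq:uv}
u=m(s+\bar t_0)+\text{const},\qquad v=m(t+\bar s_0)+\text{const}.
\end{equation}
So $m$ has a pole in $\C$, and $m(z+\delta)-m(z)$ is not constant for any $\delta\neq0$. Since \eqref{eq:uv} holds for each pole $t_0\in\C$ of $v$, this pole is unique. Hence $m$ has exactly one pole in~$\C$, namely $s_0+\bar t_0=t_0+\bar s_0$, and $s_0-t_0$ is real. The pole is simple, because $\partial_t\tilde F=\tilde v'(t)-\tilde m'(s+t)$ does not vanish identically along $t=t_0$.

Suppose that the polynomial part of $m$ has degree $n\geq2$ and leading coefficient $m_n$. For fixed $s$ and $z=s+t\to\infty$, we find from \eqref{eq:uv} that $F\sim n\,m_n(\bar s_0-s)\,z^{n-1}$. Then the leading coefficient of $F\tilde F$ depends on $s$, contrary to \eqref{eq:F}. We conclude that
\[
u=\frac{k}{s-s_0}+k's+\text{const},\qquad v=\frac{k}{t-t_0}+k't+\text{const}
\]
for some $k\in\C^*$ and $k'\in\C$. Thus $A$ is a cubic circle and $B$ is a translate of $A$, and we take for $C$ the translate halfway between them.
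\end{proof}

\section{Assembling the results}\label{sec:proof}

Suppose that $Z$ is a sum. By Lemma~\ref{lem:inf}(a), a general circle does not meet $Z$ at infinity, and thus the M\"obius degree of $Z$ is $2\deg Z$. If $\deg Z=2$, then the conic at infinity of $Z$ is singular by the same lemma. In this case $Z$ is a paraboloid or a cylinder.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The stated conditions are sufficient, either trivially or by Examples~\ref{exm:knot} and~\ref{exm:sum}. Necessity in (a) follows from the previous paragraph and Lemma~\ref{lem:cyl} if the degree is at most two, and from Proposition~\ref{prp:sum} otherwise. Necessity in (b) is Proposition~\ref{prp:knot}. For (c), we apply Lemma~\ref{lem:family}(a) to a family of great circles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:darboux}]
Assertion (a) follows from the first paragraph of this section, since paraboloids and cylinders are sums.

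Necessity in (b) is Proposition~\ref{prp:darboux}. The surface $X_{r,0}$ is the Clifford torus parametrized by $e^{\ii s}(r+\sqrt{1-r^2}\,\qj)\,e^{\ii t}$. By Example~\ref{exm:knot}, the product $K_{1,0}(\alpha)\star K_{1,0}(\beta)$ is contained in $-X_{r,c}$, where $r=\cos\alpha\cos\beta$ and $c=\sin\alpha\sin\beta$. It has degree four by Proposition~\ref{prp:darboux} and thus equals $-X_{r,c}$. Since $r\pm c=\cos(\alpha\mp\beta)$, the pairs $(r,c)$ that occur are exactly those with $r,c>0$ and $r+c\leq1$.
\end{proof}

For Corollary~\ref{cor} we need the following consequence of \cite[Theorems~1 and~3]{circle}.

\begin{theoremext}\label{thm:A}
A celestial surface $X\subset S^3$ has degree $2$, $4$ or $8$. If the degree is~$8$, then there is a birational morphism $\P^1\times\P^1\to X$ that is given by forms of bidegree~$(2,2)$.
\end{theoremext}

\begin{proof}[Proof of Corollary~\ref{cor}]
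Suppose that $Z=A+B$ is celestial and not a paraboloid. If $\deg Z\leq2$, then $Z$ is a plane or a cylinder that contains a circle, and thus is Bohemian. Otherwise, $\deg Z=4$ by Theorem~\ref{thm:A}. The surfaces $C+C$ of Example~\ref{exm:sum} are cubics. So by Proposition~\ref{prp:sum}, all but finitely many generalized circles on $Z$ are translates of $A$ or $B$. A general point of $Z$ lies on at most one translate of a given generalized circle. Hence both $A$ and $B$ are generalized circles.

Suppose that $X=A\star B$ is celestial. If $A$ is a great circle, then $X$ is invariant under the great circle $H:=AA^{-1}$, which is a subgroup. Thus $X=H\star B'$ for any circle $B'\subset X$ that is not an orbit of $H$. The case that $B$ is a great circle is symmetric.

Now suppose that neither curve is a great circle. By Proposition~\ref{prp:darboux} and Theorem~\ref{thm:A}, we may assume that $\deg X=8$. The preimage of $\E$ in $\P^1\times\P^1$ has bidegree $(2,2)$ and, by Lemma~\ref{lem:inf}(c), at least four components. So these components are fibers of the two projections, and one of them is mapped onto a right generator $R$. By Lemma~\ref{lem:circle}(a), a general translate $aB$ does not meet $R$. Hence $aB$ is itself the image of a fiber, and $B$ is a circle. By transposition, $A$ is a circle as well.
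\end{proof}

\begin{thebibliography}{9}
\bibitem{fs} T.~A. Ferreira and J.~P. dos Santos, \emph{Rigidity of translation surfaces in the three-dimensional sphere $\mathbb{S}^3$}, arXiv:2507.19646.
\bibitem{fls} J.~Frischauf, N.~Lubbes and H.-P. Schr\"ocker, \emph{Bivariate quaternionic factorizations and surfaces that decompose into two circles}, arXiv:2608.11887.
\bibitem{geiser} C.~F. Geiser, \emph{Notiz \"uber die algebraischen Minimumsfl\"achen}, Math. Ann. 3 (1871).
\bibitem{har} R.~Hartshorne, \emph{Algebraic geometry}, Springer, 1977.
\bibitem{hl} T.~Hasanis and R.~L\'opez, \emph{Translation surfaces in Euclidean space with constant Gaussian curvature}, arXiv:1809.02758.
\bibitem{circle} N.~Lubbes, \emph{Surfaces that are covered by two pencils of circles}, arXiv:1302.6710.
\bibitem{trans} N.~Lubbes, \emph{Translational and great Darboux cyclides}, arXiv:1306.1917.
\bibitem{sko} M.~Skopenkov and R.~Krasauskas, \emph{Surfaces containing two circles through each point}, Math. Ann. 373 (2019), arXiv:1512.09062.
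\end{thebibliography}

\end{document}
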